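\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
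\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GenRef}{\mathrm{GenRef}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\tEP}{\widetilde{E}\mathcal{P}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{question*}{Question}

\title{Semigenuine global 2-rings and uniqueness of genuine refinements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

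\begin{abstract}
Gepner, Linskens and Pol refine the cohomology theory of a genuine global 2-ring to a global ring spectrum. We replace their three axioms by one strictly weaker condition, which requires no base change, projection formula or invertibility. The condition is necessary and sufficient for the local systems of the 2-ring to admit a genuine localization in which the unit is local, and it follows from a completion theorem of Atiyah--Segal type. When it holds for the modules over a naive global ring, the space of genuine refinements of that ring is contractible. This applies to $K$-theory, homotopical bordism, Borel theories and tempered cohomology. By the Segal conjecture it also applies to stable cohomotopy for finite groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A multiplicative cohomology theory on global spaces amounts to a \emph{naive global ring}: an $\mathbb{E}_\infty$-ring $A(\B G)$ for each compact Lie group $G$ in some family $\CE$, functorial on the global orbit category. A \emph{global ring}, that is, a commutative algebra in Schwede's global spectra \cite{Sch}, also has transfers and deloopings by representation spheres. A global ring with underlying naive ring $A$ is called a \emph{genuine refinement} of $A$. In general there may be no refinement, or many.

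\subsection*{Genuine global 2-rings}
Gepner, Linskens and Pol \cite{GLP} construct refinements by categorification. A \emph{naive global 2-ring} $\CR$ provides a presentably symmetric monoidal stable $\infty$-category $\CR_G$ for each $G$. It determines cohomology theories $\HH_G$ on $G$-spaces with values in $\CR_G$, and a naive global ring $\B G\mapsto\End(\one_{\CR_G})$, its \emph{decategorification}. Their main theorem refines the decategorification when $\CE$ is closed under products and $\CR$ is \emph{genuine}. This means that, for an auxiliary class of groups $\CT$, the 2-ring satisfies (1) base change, (2) a projection formula, and (3) invertibility of the objects $\HH_G(S^V)$. Linskens, Meier and Neugebauer \cite{LMN} have since developed the abelian case extensively, starting from objects whose augmentation ideal is invertible. We ask how much of this input is needed.

\begin{question*}
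Exactly when does a naive global 2-ring become genuine by a localization which preserves its cohomology? Is the resulting refinement the only one?
\end{question*}

\subsection*{Semigenuine global 2-rings}
Let $\CN_X$ be the category of \emph{$\CR$-local systems} on a global space $X$. Such a system assigns an object of $\CR_K$ to each map $\B K\to X$, with restriction maps which need not be equivalences. For a $G$-representation $V$, the objects $\HH_K(S^{\alpha^*V})$, for all $\alpha\colon K\to G$, form a local system $D(S^V)$ on $\B G$.

\begin{definition*}
A naive global 2-ring is \emph{semigenuine} if $\one\to\iHom(D(S^V),D(S^V))$ is an equivalence for every $G\in\CE$ and every irreducible $G$-representation $V$.
\end{definition*}

Informally, every natural linear operation on the cohomology of Thom spaces is multiplication by a scalar.

\begin{introthm}\label{thm:main}
Let $\CE$ be any global family. Each naive global 2-ring $\CR$ determines a global ring $\Gamma_\gl(\CR)$ and a map $\eta$ from the decategorification of $\CR$ to the underlying naive ring of $\Gamma_\gl(\CR)$.
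\begin{enumerate}
\item[(a)] If $\CR$ is semigenuine, then $\eta$ is an equivalence. The resulting genuine refinement is functorial in genuine morphisms.
\item[(b)] If $\CR$ is $\CT$-genuine, then it is semigenuine and $\Gamma_\gl(\CR)$ is the refinement of \cite{GLP}. In particular that refinement does not depend on $\CT$.
\end{enumerate}
\end{introthm}

The hypothesis is optimal in the following sense.

\begin{introthm}\label{thm:optimal}
A naive global 2-ring $\CR$ is semigenuine if and only if the categories $\CN_X$ admit compatible symmetric monoidal localizations, with local units, which form a genuine global 2-ring. If each $\CR_G$ is generated by its unit, this holds if and only if $\eta$ is an equivalence.
\end{introthm}

The localization we construct satisfies (1)--(3) for \emph{all} groups in $\CE$. It is related to the tempered local systems of Lurie \cite[\S5]{Ell3}. Konovalov and Prikhodko \cite{KP} extend those to compact Lie groups, with coefficients coming from an oriented abelian group stack, and show that on orbispaces they form a smashing localization of genuine local systems. Here the coefficients are arbitrary.

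\subsection*{Thom isomorphisms and completion theorems}
We give two criteria. Call $V$ a \emph{Thom representation} if $\HH_G(S^V)$ is invertible and $\alpha^*\HH_G(S^V)\to\HH_K(S^{\alpha^*V})$ is an equivalence for all $\alpha\colon K\to G$. Write $\CP_K$ for the family of proper subgroups of $K$. We say that $\CR$ \emph{satisfies the completion theorem} if
\begin{equation}\tag{C}\label{eq:C}
\iHom_{\CR_K}\bigl(\beta^*i_*\one,\ \HH_K(\tEP_K)\bigr)=0
\end{equation}
for every surjection $\beta\colon K\to Q$ and every proper subgroup $i\colon H\to Q$. In other words, $\one\to\HH_K((E\CP_K)_+)$ is an equivalence after completion along the objects $\beta^*i_*\one$.

\begin{introthm}\label{thm:criteria}
Let $\CR$ be a naive global 2-ring.
\begin{enumerate}
\item[(a)] If every representation is a summand of a Thom representation, then $\CR$ is semigenuine. In particular axioms \textup{(1)} and \textup{(3)} suffice.
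\item[(b)] If $\CR$ satisfies the completion theorem, then it is semigenuine.
\item[(c)] Suppose that $\beta^*\HH_Q(Y)\to\HH_K(\beta^*Y)$ is an equivalence for all surjections $\beta\colon K\to Q$ and compact $Y$. Then $\CR$ is semigenuine if and only if it satisfies the completion theorem.
\end{enumerate}
\end{introthm}

The idea of delooping by inverse Thom line bundles, which underlies (a), goes back to Lurie \cite[\S3]{Survey}. The proof of (b) adapts his null local systems \cite[\S5.7]{Ell3}. Section~\ref{sec:counter} shows that neither (1) nor (3) can simply be deleted from the theorem of \cite{GLP}.

\subsection*{Uniqueness of genuine refinements}
A naive global ring $A$ has the tautological categorification $\Mod_A\colon\B G\mapsto\Mod_{A(\B G)}$. We call $A$ \emph{semigenuine} if $\Mod_A$ is.

\begin{introthm}\label{thm:unique}
The space of genuine refinements of a semigenuine naive global ring is contractible.
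\end{introthm}

The closest earlier result is \cite[Theorem B]{LMN}. It reconstructs a global ring for the family of abelian groups from its torus fixed points and an orientation, provided the Thom spectrum of the tautological character is finitely built from the unit. That paper also proves a uniqueness theorem for global complex $K$-theory. Theorem~\ref{thm:unique} allows arbitrary families and needs no finiteness of Thom spectra.

\subsection*{Applications: tempered cohomology and stable cohomotopy}
\begin{introthm}\label{thm:examples}
Each of the following naive global rings has a contractible space of genuine refinements:
\begin{enumerate}
\item[(a)] real and complex periodic $K$-theory, real and complex homotopical bordism, and the Borel theory of any $\mathbb{E}_\infty$-ring, for any global family;
\item[(b)] the tempered cohomology of an oriented $\mathbf{P}$-divisible group, for finite abelian groups or for all finite groups;
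\item[(c)] stable cohomotopy, for any global family of finite groups.
\end{enumerate}
\end{introthm}

In case (c) no representation with nontrivial $C_2$-action is a Thom representation, so the semigenuine 2-rings form a strictly larger class than the genuine ones. We also settle two points left open in \cite[\S\S11, 13]{GLP}. The theories $\HH_G$ extend to genuine $G$-spectra for $G\notin\CT$, and genuine global sections commute with restriction to subgroups without a rigidity assumption (Corollary~\ref{cor:sections}).

Our results have two limits. Theorem~\ref{thm:optimal} characterizes when a refinement arises by localization, not when some refinement exists; these differ (Remark~\ref{rem:Z}). We also do not know whether the hypothesis on surjections in Theorem~\ref{thm:criteria}(c) can be removed.

\subsection{Conventions and notation}
\begin{enumerate}
\item All categories are $\infty$-categories. We fix a global family $\CE$, meaning a class of compact Lie groups closed under isomorphisms, closed subgroups and quotients. Groups lie in $\CE$, subgroups are closed, and representations are real and finite dimensional.
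\item A \emph{2-ring} is an object of $\CAlg(\mathrm{Pr}^{\mathrm{L}}_{\mathrm{st}})$. We write $\varphi_*$ for the right adjoint of a morphism $\varphi$, and $\map$, $\iHom$, $(-)^\vee$ for mapping spectra, internal Homs and duals.
\item An \emph{ideal} of a 2-ring is a localizing tensor ideal generated by a set. A \emph{localization} is the quotient $L$ by an ideal, and we identify its target with the subcategory of local objects. If $M$ is local, then $\iHom(Z,M)$ is local and is the internal Hom from $LZ$ to $M$ in the quotient.
\item Induction on groups refers to the lexicographic order on $(\dim G,|\pi_0G|)$.
\end{enumerate}

\part{Recollections on global homotopy theory}

\section{Global rings and global 2-rings}\label{sec:recall}

In this section we state the results from the literature on which the construction rests.

Let $\Glo$ be the global orbit category of $\CE$ and let $\Spc_\gl=\Fun(\Glo^\op,\Spc)$. There is a functor $\Spc_G\to(\Spc_\gl)_{/\B G}$, $Y\mapsto Y\quot G$, natural in $\B G$. It preserves colimits and finite products and sends $G/H$ to $\B H$. The fibre of $(Y\quot G)(\B K)\to\Map(\B K,\B G)$ over $\alpha$ is $Y^{\alpha(K)}$. See \cite[\S3]{GLP}. Restriction along homomorphisms preserves compact $G$-spaces, by equivariant triangulation \cite{Ill}.

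The category $\Sp_G$ of genuine $G$-spectra is obtained from pointed $G$-spaces by universally inverting the representation spheres \cite[Appendix C]{GM}. So if $\CC_\bullet$ is a diagram of 2-rings on $\Glo^\op$, a symmetric monoidal colimit preserving transformation $\Spc_\bullet\to\CC_\bullet$ which inverts these spheres extends uniquely to $\Sp_\bullet$.

A \emph{global ring} is an object $B$ of the lax limit of $\CAlg(\Sp_\bullet)$ over $\Glo^\op$ whose structure maps $\alpha^*B_G\to B_K$ are equivalences for injective $\alpha$. When $\CE$ is closed under products, these are the commutative algebras in Schwede's $\CE$-global spectra \cite[Theorem 11.10]{LNP}. For other families we take this as the definition. The underlying naive ring $UB\colon\Glo^\op\to\CAlg$ is $\B G\mapsto(B_G)^G$. The functor $U$ is conservative, and $\GenRef(A)$ denotes its fibre over $A$.

\begin{construction}\label{con:Gamma}
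Let $\Phi\colon\Sp_\bullet\to\CC_\bullet$ be a morphism of diagrams of 2-rings. By the calculus of mates \cite{HHLN}, the algebras $(\Phi_G)_*\one$ form an object $\Gamma(\Phi)$ of the lax limit of $\CAlg(\Sp_\bullet)$, also written $\Gamma(\CC)$. It is functorial in diagrams under $\Sp_\bullet$, and $\Gamma(\CC)_G^G\simeq\End(\one_{\CC_G})$ naturally in $\B G$.
\end{construction}

A \emph{naive global 2-ring} is a functor $\CR$ from $\Spc_\gl^\op$ to 2-rings for which $X\mapsto\End(\one_{\CR_X})$ and the functors
\[
\Spc_G^\op\to\CAlg(\CR_G),\qquad Y\mapsto\HH_G(Y_+)=p_*\one,\qquad p\colon Y\quot G\to\B G,
\]
preserve limits. Here $\CR_G=\CR_{\B G}$, and $\HH_G$ extends to pointed $G$-spaces as a reduced theory. The limit extension of any diagram of 2-rings on $\Glo^\op$ is an example, and our constructions only use the restriction of $\CR$ to $\Glo^\op$. There are coherent maps $Q_\alpha\colon\alpha^*\HH_G(Y)\to\HH_K(\alpha^*Y)$. For a subgroup $i\colon H\to G$ they induce an equivalence $\HH_G(G/H_+)\to i_*\HH_H(S^0)$. See \cite[\S\S6--8]{GLP}.

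\begin{definition}[{\cite[\S\S10--11]{GLP}}]
Let $\CT\subset\Glo$ be a full subcategory, closed under products, such that every group embeds in a group of $\CT$. If $\CE$ is not closed under products, we allow only $\CT=\Glo$. Then $\CR$ is \emph{$\CT$-genuine} if:
\begin{enumerate}
\item pushforward along $\B H\to\B G$, for $H\le G\in\CT$, commutes with base change along every map $\B K\to\B G$;
\item $M\otimes i_*M'\to i_*(i^*M\otimes M')$ is an equivalence for every subgroup inclusion $i$;
\item $\HH_G(S^V)$ is invertible for $G\in\CT$ and $V$ irreducible.
\end{enumerate}
It is \emph{genuine} if it is $\CT$-genuine for some $\CT$.
\end{definition}

We use two results of \cite[\S\S4, 10--13]{GLP}.
\begin{enumerate}
\item[(G1)] Axiom (1) implies that $Q_\alpha$ is an equivalence on compact $G$-spaces whenever the target $G$ of $\alpha$ lies in $\CT$.
\item[(G2)] Global rings are equivalent to their restrictions to $\CT$. If $\CR$ is $\CT$-genuine, there is a morphism $F\colon\Sp_\bullet|_\CT\to\CR|_\CT$ with $(F\Sigma^\infty_+Y)^\vee\simeq\HH_G(Y_+)$, as commutative algebras and naturally in $G\in\CT$ and compact $Y$. The refinement of \cite{GLP} is the global ring restricting to $\Gamma(F)$.
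\end{enumerate}

\part{Semigenuine global 2-rings}

In this part we fix a naive global 2-ring $\CR$ and prove Theorems~\ref{thm:main}--\ref{thm:unique}.

\section{Local systems on global spaces}

In this section we embed each $\CR_G$ in a larger category, in which base change holds formally.

\begin{definition}
For a global space $X$, let $\CN_X$ be the lax limit of $\CR$ over $(\Glo_{/X})^\op$, that is, the category of sections of the associated cocartesian fibration. An object $M$ has values $M(x)\in\CR_K$ for $x\colon\B K\to X$, and structure maps $\beta^*M(x)\to M(x\beta)$. We write $\CN_G=\CN_{\B G}$.
\end{definition}

This is a 2-ring with pointwise limits, colimits and tensor products. Unlike \cite{Ell3,KP}, we do not require the structure maps for surjections to be equivalences.

\begin{lemma}\label{lem:N}
\leavevmode
\begin{enumerate}
\item[(a)] The functor $X\mapsto\CN_X$ sends colimits to limits.
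\item[(b)] Every pullback functor $f^*$ has a left adjoint $f_!$ satisfying base change and the projection formula. Consequently $f_*$ satisfies base change, $f^*$ commutes with $\iHom$, and $\iHom(f_!\one,M)\simeq f_*f^*M$.
\item[(c)] Evaluation $\ev\colon\CN_G\to\CR_G$ at $\id_{\B G}$ has a fully faithful symmetric monoidal left adjoint $c$, natural in $\B G$, with $(cM)(\alpha)=\alpha^*M$.
\item[(d)] For $p\colon X\to\B G$ we have $\ev\,p_*M\simeq\lim_{x\colon\B K\to X}(px)_*M(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because unstraightening, $X\mapsto\Glo_{/X}$, preserves colimits as a functor to categories over $\Glo$ \cite{GHN}. For $f\colon X\to X'$, the functor $(\Glo_{/X})^\op\to(\Glo_{/X'})^\op$ is a left fibration. Relative left Kan extension along it is therefore computed on fibres:
\begin{equation}\label{eq:shriek}
(f_!M)(x')\simeq\colim_{x}M(x),
\end{equation}
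where $x$ runs over the space of lifts of $x'$ to $X$. This gives base change and the projection formula, and the rest of (b) follows by passing to right adjoints. Part (c) holds because $\id_{\B G}$ is initial in $(\Glo_{/\B G})^\op$. Finally $p^*cM'$ is a cocartesian section, so $\Map(p^*cM',M)\simeq\lim_x\Map((px)^*M',M(x))$. This gives (d).
\end{proof}

The unit maps $\Spc\to\CR_K$ induce a symmetric monoidal colimit preserving functor
\[
(\Spc_\gl)_{/X}\simeq\Fun((\Glo_{/X})^\op,\Spc)\to\CN_X,
\]
natural in $X$. By \eqref{eq:shriek} it sends $p\colon Z\to X$ to $p_!\one$. Each pointed $G$-space $Y$ thus gives an object $[Y]\in\CN_G$ with
\[
[Y](\alpha)\simeq Y^{\alpha(K)}\otimes\one,\qquad [G/H_+]\simeq i_!\one .
\]
We put $D(Y)=\iHom([Y],\one)$. By Lemma~\ref{lem:N}(b) we have $\alpha^*D(Y)\simeq D(\alpha^*Y)$.

To compare $D(Y)$ coherently with $\HH_G(Y)$ we use a uniqueness statement; compare \cite[Theorem B.3.10]{LMN}. Let $\CA\to\Glo$ be the cartesian fibration of pairs $(G,Y)$ with $Y$ a compact $G$-space. Let $q$ be the cocartesian fibration over $\Glo^\op$ classified by $\CAlg(\CR_\bullet)$. An \emph{unraveling} is a functor $\KK$ over $\Glo^\op$, from $\CA^\op$ to the source of $q$, such that:
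\begin{itemize}
\item $\KK_G(\pt)$ is the initial algebra;
\item $\KK_G$ sends finite colimits to limits;
\item the maps $\KK_G(G/H)\to i_*\KK_H(\pt)$ are equivalences.
\end{itemize}
The family $Y\mapsto\HH_G(Y_+)$ is an unraveling.

\begin{lemma}\label{lem:unravel}
The space of unravelings is contractible. For compact $Y$ we have $D(Y)(\alpha)\simeq\HH_K(\alpha^*Y)$, and the structure maps of $D(Y)$ are the maps $Q$.
\end{lemma}

\begin{proof}
The pairs $(G,\pt)$ span a full subcategory $\CA_0\simeq\Glo$. On it an unraveling is the unique section by initial objects. The slice of $\CA_0$ over $(G,Y)$ is $\Glo_{/Y\quot G}$. The fibres of $q$ are complete and its transport functors have right adjoints. Hence the $q$-right Kan extension of this section exists, with value
\[
\lim_{x\colon\B K\to Y\quot G}(px)_*\one
\]
at $(G,Y)$. This expression sends colimits in $Y$ to limits and equals $i_*\one$ on $G/H$, so it is an unraveling. The canonical map to it from any unraveling is an equivalence on orbits, hence on all compact $G$-spaces. So the unravelings are exactly the Kan extensions, and these form a contractible space by \cite[Proposition 4.3.2.15]{HTT}.

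By Lemma~\ref{lem:N}(d) the displayed limit is $\ev D(Y_+)$. In both descriptions the structure maps are given by restricting the limit. This proves the second claim.
\end{proof}

The equivalence $\ev D(Y)\simeq\HH_G(Y)$ holds for noncompact $Y$ too, since both sides send colimits to limits.

\section{Thom localization}

In this section we construct $\Gamma_\gl(\CR)$ and prove Theorem~\ref{thm:optimal}. Formally adjoining inverses of the spheres $[S^V]$ to $\CN_G$, as in \cite{KP}, changes the cohomology theory. We instead force an object which is already present to become the inverse.

\begin{definition}
For a $G$-representation $V$, let $C_V\in\CN_G$ be the cofibre of the evaluation map
\[
t_V\colon[S^V]\otimes D(S^V)\to\one .
\]
We call $V$ \emph{admissible} if $\iHom(C_V,\one)=0$.
\end{definition}

The map $\iHom(t_V,\one)$ is the unit $\one\to\iHom(D(S^V),D(S^V))$. So $\CR$ is semigenuine precisely when all irreducible representations are admissible. Note that $\alpha^*C_V\simeq C_{\alpha^*V}$.

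\begin{lemma}\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item[(a)] Let $L$ be a localization of $\CN_G$ such that $\one$ is local and $L[S^V]$ is invertible. Then $LC_V=0$, and $V$ is admissible.
\item[(b)] Admissible representations are closed under restriction along homomorphisms, sums and summands.
\item[(c)] If $V\oplus W$ is admissible, then $C_V$ lies in the ideal generated by $C_{V\oplus W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the object $D(S^V)$ is local and is the internal Hom from $L[S^V]$ to the unit of the quotient. Thus $Lt_V$ is the evaluation map of an invertible object, so $LC_V=0$. Since $\one$ is local, $\iHom(C_V,\one)=0$.

Closure under restriction follows from Lemma~\ref{lem:N}(b). If $V$ and $W$ are admissible, take the quotient by the ideal generated by $C_V$ and $C_W$. The unit is local and both spheres become invertible, so (a) applies to $V\oplus W$. If $V\oplus W$ is admissible, take the quotient by the ideal generated by $C_{V\oplus W}$. The unit is local and $[S^V]\otimes[S^W]$ becomes invertible, hence so does each factor. Now (a) gives the rest of (b), and (c).
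\end{proof}

\begin{construction}
Let $\CW_X\subset\CN_X$ be the localizing subcategory generated by the objects $x_!(C_V\otimes M)$. Here $x\colon\B K\to X$ is any map, $V$ is a $K$-representation and $M\in\CN_K$. It is an ideal by the projection formula. We write
\[
L\colon\CN_X\to\CR^\gen_X:=\CN_X/\CW_X .
\]
An object $M$ is local if and only if $\iHom(C_V,x^*M)=0$ for all $x$ and $V$. We then call $M$ \emph{Thom-local}.
\end{construction}

\begin{lemma}\label{lem:Rgen}
The categories $\CR^\gen_X$ form a limit preserving functor from $\Spc_\gl^\op$ to 2-rings, and $L$ is natural. On Thom-local objects, $f^*$ and $f_*$ are computed in $\CN$.
\end{lemma}

\begin{proof}
Pullback clearly preserves Thom-local objects. We show that it also preserves the ideals $\CW$. Given $f\colon X'\to X$ and $x\colon\B K\to X$, let $Z=X'\times_X\B K$, with projections $x'$ to $X'$ and $g$ to $\B K$. Write $Z$ as a colimit of maps $z$ from representables, so that $\one\simeq\colim_z z_!\one$ in $\CN_Z$. Base change and the projection formula give
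\[
f^*x_!(C_V\otimes M)\simeq\colim_z\,(x'z)_!\bigl(C_{(gz)^*V}\otimes(gz)^*M\bigr)\in\CW_{X'}.
\]
Hence $f^*$ descends to the quotients and $f_*$ preserves Thom-local objects. A map from a representable to a colimit of global spaces factors through one of the terms. So Thom-locality can be tested on those terms, and limit preservation follows from Lemma~\ref{lem:N}(a).
\end{proof}

Each $Lt_V$ is an equivalence, so $L[S^V]$ is invertible. Thus $Y\mapsto L[Y]$ extends uniquely to a morphism $\Phi\colon\Sp_\bullet\to\CR^\gen_\bullet$. We also have the morphism $\lambda=Lc\colon\CR_\bullet\to\CR^\gen_\bullet$.

\begin{lemma}\label{lem:restriction}
For a subgroup $i\colon H\to G$, the mate $i^*\Phi_*\to\Phi_*i^*$ is an equivalence.
\end{lemma}

\begin{proof}
Let $M\in\CR_G^\gen$. On $H$-fixed points the mate is the composite
\[
\map([G/H_+],M)\to\map(i^*[G/H_+],i^*M)\to\map(\one,i^*M),
\]
where the second map is restriction to the identity coset. This is the adjunction equivalence for $i_!\dashv i^*$. For $K\le H$, apply this to the pairs $K\le G$ and $K\le H$. Since mates compose, two-out-of-three shows that the mate for $H\le G$ is an equivalence on $K$-fixed points.
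\end{proof}

\begin{definition}
We put $\Gamma_\gl(\CR)=\Gamma(\CR^\gen)$, which is a global ring by Lemma~\ref{lem:restriction}. We let $\eta\colon\End(\one_{\CR_\bullet})\to\End(\one_{\CR^\gen_\bullet})\simeq U\Gamma_\gl(\CR)$ be the map induced by $\lambda$.
\end{definition}

The projection formula in the next result is an instance of Cnossen's theorem that invertibility of representation spheres implies twisted ambidexterity \cite{Cno}; see also \cite{BL}. We include a direct proof.

\begin{proposition}\label{prop:genuine}
The naive global 2-ring $\CR^\gen$ is $\Glo$-genuine.
\end{proposition}

\begin{proof}
Axiom (1) follows from Lemmas~\ref{lem:N}(b) and \ref{lem:Rgen}. For $p\colon Y\quot G\to\B G$ we have $p_*\one\simeq\iHom(\Phi\Sigma^\infty_+Y,\one)$ in $\CR^\gen_G$. So the object in axiom (3) is $(\Phi S^V)^\vee$, which is invertible.

For (2), we show by induction on $G$ that $p_*$ satisfies the projection formula for every finite $G$-complex $Y$. As $\CR^\gen$ preserves limits, this property is closed under finite colimits in $Y$. So we may assume that $Y=G/H$ with $H$ proper. Let $Z$ be the cofibre of
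\[
M\otimes i_*M'\to i_*(i^*M\otimes M').
\]
For a proper subgroup $k\colon K\to G$, base change identifies $k^*Z$ with the cofibre of a projection map for the finite $K$-complex $G/H$. It vanishes by induction. Since $\Phi(G/K_+)\otimes Z\simeq Lk_!k^*Z$, it follows that $\Phi((E\CP_G)_+)\otimes Z=0$.

On the other hand, the source and target of the projection map are modules over $i_*\one\simeq\Phi((G/H_+)^\vee)$. In $\Sp_G$ we have $\tEP_G\otimes(G/H_+)^\vee=0$. Hence $\Phi(\tEP_G)\otimes Z=0$ too, and so $Z=0$.
\end{proof}

\begin{theorem}\label{thm:TFAE}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\CR$ is semigenuine.
\item[(ii)] The unit of every $\CN_X$ is Thom-local.
\item[(iii)] The map $\one\to\lambda_*\one$ is an equivalence in every $\CR_G$.
\item[(iv)] There are ideals in the $\CN_X$, preserved by pullback, such that the units are local and the quotients $\CR'_X$ form a genuine global 2-ring.
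\end{enumerate}
These conditions imply that $\eta$ is an equivalence. The converse holds if every $\CR_G$ is generated by its unit.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:admissible}(b), condition (i) says that all representations are admissible, which is (ii).

Pullback preserves both the ideals $\CW$ and the Thom-local objects, so it commutes with $L$. Hence the value of $\one\to L\one$ at $x\colon\B K\to X$ is the map $\one\to\lambda_*\one$ in $\CR_K$. This shows that (ii) and (iii) are equivalent. The map $\eta$ is obtained from the same map by applying $\map(\one,-)$, which gives the last two assertions.

Condition (ii) implies (iv) by Proposition~\ref{prop:genuine}. Conversely assume (iv), with $\CR'$ being $\CT$-genuine. Since pullbacks descend to the quotients, pushforwards in $\CR'$ are computed in $\CN$. The units are local, so the $\CR'$-valued cohomology of $S^V$ is the fibre of $\one\to p_*\one$ in $\CN_G$, where $p\colon S(V)\quot G\to\B G$. This fibre is $D(S^V)$.

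For $G\in\CT$ and $V$ irreducible, $D(S^V)$ is therefore invertible in $\CR'_G$. Its endomorphism object is the unit, whether computed in $\CR'_G$ or in $\CN_G$, so $V$ is admissible. Every group embeds in some $G\in\CT$, and every representation of a subgroup is a summand of a restricted $G$-representation. Lemma~\ref{lem:admissible}(b) now gives (i).
\end{proof}

This proves Theorem~\ref{thm:optimal}.

\begin{definition}
A morphism $\psi\colon\CR\to\CR'$ of semigenuine 2-rings is \emph{genuine} if the induced morphism $\CN\to\CN'$ carries $\CW$ into $\CW'$.
\end{definition}

Genuine morphisms compose, and they induce morphisms $\CR^\gen\to\CR'^{\,\gen}$ under $\Sp_\bullet$. So $\Gamma_\gl$ and $\eta$ are functorial in them. Together with Theorem~\ref{thm:TFAE} this proves Theorem~\ref{thm:main}(a).

\section{Thom isomorphisms and completion theorems}

In this section we prove Theorem~\ref{thm:criteria} and record one further criterion.

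\begin{proof}[Proof of Theorem~\ref{thm:criteria}(a)]
If $V$ is a Thom representation, Lemma~\ref{lem:unravel} gives $D(S^V)\simeq c\HH_G(S^V)$. This object is invertible, so $V$ is admissible, and Lemma~\ref{lem:admissible}(b) gives the first claim. Under axioms (1) and (3), the irreducible representations of groups in $\CT$ are Thom representations by (G1). All representations are then admissible, as at the end of the proof of Theorem~\ref{thm:TFAE}.
\end{proof}

Let $\CI_K\subset\CR_K$ be the ideal generated by the objects $\beta^*i_*\one$ in \eqref{eq:C}. Then $\beta^*\CI_Q\subset\CI_K$ for every surjection $\beta\colon K\to Q$. Condition \eqref{eq:C} says that $\HH_K(\tEP_K)$ is right orthogonal to $\CI_K$. Call $Z\in\CN_G$ \emph{null} if $Z(x)\in\CI_K$ for all $x\colon\B K\to\B G$. Null objects are closed under shifts, colimits and tensoring with arbitrary objects.

\begin{lemma}\label{lem:Cnull}
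Every $C_V$ is null.
\end{lemma}

\begin{proof}
By compatibility with pullback it suffices to show that $\ev C_V\in\CI_G$. The inclusion $S^{V^G}\to S^V$ induces an equivalence on $\ev[-]$, and $[S^{V^G}]$ is a shift of the unit. By naturality of evaluation maps, $\ev\,t_V$ is therefore a shift of the restriction map $\HH_G(S^V)\to\HH_G(S^{V^G})$. Its fibre is $\HH_G(S^V/S^{V^G})$. This is finitely built from objects $i_*\one$ with $i$ the inclusion of a proper subgroup.
\end{proof}

\begin{lemma}\label{lem:generators}
The null objects of $\CN_G$ form the localizing subcategory generated by the objects
\[
P(x,M)=x_!\bigl([\tEP_K]\otimes cM\bigr),\qquad x\colon\B K\to\B G,\quad M\in\CI_K .
\]
\end{lemma}

\begin{proof}
The value of $[\tEP_K]\otimes cM$ at $\beta$ is $\beta^*M$ if $\beta$ is surjective, and zero otherwise. So $P(x,M)$ is null by \eqref{eq:shriek}. By adjunction,
\begin{equation}\label{eq:P}
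\map(P(x,M),Z)\simeq\map_{\CR_K}\bigl(M,\ \ev\,\iHom([\tEP_K],x^*Z)\bigr).
\end{equation}
The localizing subcategory in question is generated by a set. So every null object is an extension of a null object right orthogonal to all $P(x,M)$ by an object of that subcategory. It therefore suffices to show that a null object $Z$ which is right orthogonal to all $P(x,M)$ vanishes.

We prove $Z(x)=0$ by induction on the group $K$ in the source of $x$. For a proper subgroup $i\colon H\to K$ we have
\[
\ev\,\iHom([K/H_+],x^*Z)\simeq i_*\bigl(Z(xi)\bigr)=0 .
\]
Since $E\CP_K$ is a colimit of such orbits, $\ev\,\iHom([\tEP_K],x^*Z)\simeq Z(x)$. By \eqref{eq:P}, the object $Z(x)$ is right orthogonal to $\CI_K$. It also lies in $\CI_K$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}(b)]
By \eqref{eq:C} and \eqref{eq:P}, the unit is right orthogonal to every $P(x,M)$. By Lemma~\ref{lem:generators} it is right orthogonal to every null object. These include all $C_V\otimes M$ by Lemma~\ref{lem:Cnull}, so $\iHom(C_V,\one)=0$.
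\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criteria}(c)]
Suppose that $\CR$ is semigenuine. The hypothesis identifies $\beta^*i_*\one$ with the pushforward of the unit from the proper subgroup $\beta^{-1}(H)$. So it suffices to check \eqref{eq:C} for $\beta=\id$.

The hypothesis also says that the counit $c(i_*\one)\to D(K/H_+)$ is an equivalence at every surjection onto $K$. It therefore becomes an equivalence after tensoring with $[\tEP_K]$. As the unit is Thom-local, $LD(K/H_+)\simeq\Phi((K/H_+)^\vee)$. Hence
\[
L\bigl(c(i_*\one)\otimes[\tEP_K]\bigr)\simeq\Phi\bigl((K/H_+)^\vee\otimes\tEP_K\bigr)=0 .
\]
Using locality of the unit again, $\iHom(c(i_*\one),D(\tEP_K))=0$. Applying $\ev$ gives \eqref{eq:C}.
\end{proof}

\begin{proposition}\label{prop:Kan}
Let $\CE'\subset\CE$ be a global subfamily on which $\CR$ is semigenuine. Suppose that for each $G\in\CE$ the map $\one\to\lim\alpha_*\one$ is an equivalence in $\CR_G$, where the limit runs over $\alpha\colon\B K\to\B G$ with $K\in\CE'$. Then $\CR$ is semigenuine.
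\end{proposition}

\begin{proof}
Let $j^*$ be the morphism of 2-rings which restricts a local system on $\B G$ to the points $\B K\to\B G$ with $K\in\CE'$. The hypothesis says that $\one\simeq j_*\one$. Hence $\iHom(C_V,\one)\simeq j_*\iHom(j^*C_V,\one)$.

For $K\in\CE'$, the theory $\HH_K$ is determined by its values on orbits, so it depends only on the restriction of $\CR$ to $\CE'$. The pullback of $j^*C_V$ along such a point $\alpha$ is therefore the object $C_{\alpha^*V}$ formed for the family $\CE'$. By assumption and Lemma~\ref{lem:N}(b), the object $\iHom(j^*C_V,\one)$ vanishes at every point.
\end{proof}

\section{Comparison with genuine global 2-rings}

In this section we complete the proof of Theorem~\ref{thm:main} and discuss genuine global sections.

\begin{proposition}\label{prop:compare}
Let $\CR$ be semigenuine. Let $\CT\subset\Glo$ be a full subcategory such that $Q_\alpha$ is an equivalence on compact spaces whenever $\alpha$ has target in $\CT$. Suppose given $F\colon\Sp_\bullet|_\CT\to\CR|_\CT$, together with an identification of $(G,Y)\mapsto(F\Sigma^\infty_+Y)^\vee$ with the restriction to $\CT$ of the unraveling of $\CR$. Then there are canonical equivalences $\lambda F\simeq\Phi|_\CT$ and $\Gamma(F)\simeq\Gamma_\gl(\CR)|_\CT$.
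\end{proposition}

\begin{proof}
The algebras $(\Phi\Sigma^\infty_+Y)^\vee$ are natural in $(G,Y)\in\CA$. Since the unit is Thom-local, their underlying local systems are the $D(Y_+)$. Applying the lax natural transformation $\lambda_*$ therefore gives an unraveling of $\CR$. By Lemma~\ref{lem:unravel} it is canonically $\HH_\bullet$. The counit now provides a natural map of commutative algebras
\[
\lambda\HH_G(Y_+)\to(\Phi\Sigma^\infty_+Y)^\vee .
\]
It is obtained by applying $L$ to $c\,\ev D(Y_+)\to D(Y_+)$, whose value at $\alpha$ is $Q_\alpha$. So it is an equivalence for $G\in\CT$.

The category $(\Spc_G^\omega)^\op$ is cocartesian monoidal. Functors from it to commutative algebras are thus the same as lax symmetric monoidal functors \cite[\S2.4.3]{HA}. We obtain a symmetric monoidal equivalence $(\lambda F\Sigma^\infty_+-)^\vee\simeq(\Phi\Sigma^\infty_+-)^\vee$, natural on $\CT$. Dualize, extend to all $G$-spaces by filtered colimits, and apply the universal property of $\Sp_G$. This gives $\lambda F\simeq\Phi|_\CT$. Finally $\Gamma(F)\to\Gamma(\lambda F)$ is levelwise $F_*(\one\to\lambda_*\one)$, an equivalence by Theorem~\ref{thm:TFAE}.
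\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
A $\CT$-genuine 2-ring is semigenuine by Theorem~\ref{thm:criteria}(a). By (G1) and (G2), Proposition~\ref{prop:compare} applies and identifies the two refinements.
\end{proof}

\begin{remark}
The morphisms considered in \cite{GLP} commute with $\HH_G$ on compact spaces for $G\in\CT$. They therefore send $C_V$ to $C'_V$ when $V$ is restricted from a group in $\CT$. They also commute with the functors $x_!$. By Lemma~\ref{lem:admissible}(c), they are genuine in our sense.
\end{remark}

For a global ring $B$, let $\Mod_B$ be the naive global 2-ring $\B G\mapsto\Mod_{B_G}(\Sp_G)$. The following recovers an observation of \cite[\S12]{GLP}.

\begin{corollary}\label{cor:ModB}
The 2-ring $\Mod_B$ is semigenuine, and $\Gamma_\gl(\Mod_B)\simeq B$ naturally for equivalences in $B$.
\end{corollary}

\begin{proof}
Let $F=B_\bullet\otimes-$, so that $\Gamma(F)=B$. We have $(G/H_+)^\vee\otimes B_G\simeq i_*i^*B_G\simeq i_*B_H$, so $(F\Sigma^\infty_+-)^\vee$ is an unraveling. All its maps $Q_\alpha$ are equivalences, and it inverts representation spheres. Now apply Theorem~\ref{thm:criteria}(a) and Proposition~\ref{prop:compare} with $\CT=\Glo$.
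\end{proof}

\begin{corollary}\label{cor:sections}
Let $\CR$ be semigenuine.
\begin{enumerate}
\item[(a)] For every $G\in\CE$, the theory $\HH_G$ extends to a limit preserving lax symmetric monoidal functor $\Sp_G^\op\to\CR_G$.
\item[(b)] If $\CR$ satisfies axiom \textup{(2)} and every representation is a summand of a Thom representation, then $\lambda$ is fully faithful and the functors $\Phi_*\lambda\colon\CR_G\to\Sp_G$ commute with restriction to subgroups.
\item[(c)] If $\CR$ is $\CT$-genuine, the genuine global section functors $F_*$ of \cite[\S13]{GLP} commute with restriction along all faithful maps in $\CT$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $Z\mapsto\lambda_*\iHom(\Phi Z,\one)$. On the suspension spectrum of $Y$ this is $\ev D(Y)$.

For (b), we show that $cM$ is Thom-local for every $M\in\CR_G$. By Lemma~\ref{lem:admissible}(c) and naturality of $c$, it suffices to show that $\iHom(C_V,cM)=0$ for Thom representations $V$. Then $D(S^V)$ is invertible, so we must show that
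\[
D(Y)\otimes cM\to\iHom([Y],cM)
\]
is an equivalence for $Y=S^V$. We prove this for all compact $Y$. By compatibility with pullback it suffices to apply $\ev$, and then to treat orbits. There the map is $i_*\one\otimes M\to i_*i^*M$, an equivalence by (2). So $\lambda_*\lambda\simeq\id$. The remaining claim follows from Lemma~\ref{lem:restriction} and naturality of $\lambda$.

In (c), the representations restricted from $\CT$ are Thom representations, by (G1) and (G2). So (b) applies, and $F_*\simeq F_*\lambda_*\lambda\simeq\Phi_*\lambda$ compatibly with mates.
\end{proof}

\section{Uniqueness of genuine refinements}

In this section we prove Theorem~\ref{thm:unique}. The main point is that every way of inverting the spheres which preserves the unit leads to the same global ring.

\begin{proposition}\label{prop:rigid}
Let $\CR$ be semigenuine. Let $\varphi\colon\CN_\bullet\to\CC_\bullet$ be a morphism of diagrams of 2-rings on $\Glo^\op$. Suppose that each $\varphi[S^V]$ is invertible and that $\one\to\varphi_*\one$ is an equivalence in each $\CN_G$. Then $\Gamma(\CC)\simeq\Gamma_\gl(\CR)$, compatibly with the maps from $\End(\one_{\CR_\bullet})$ to the underlying naive rings. This equivalence is natural for equivalences of pairs $(\CC,\varphi)$.
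\end{proposition}

\begin{proof}
Let $\CC^0_G\subset\CC_G$ be the localizing subcategory generated by the image of $\varphi$. These are sub-2-rings, preserved by restriction. The category $\Sp_G$ is generated by the orbits, so its image lies in $\CC_G^0$. In particular the spheres are invertible in $\CC^0_G$.

The localizing subcategory generated by $\varphi(\CW_G)$ is an ideal of $\CC_G^0$, and these ideals are preserved by restriction. Let $\CC^1_G$ be the quotient. For $Z\in\CW_G$ we have
\[
\map(\varphi Z,\one)\simeq\map(Z,\varphi_*\one)\simeq\map(Z,\one)=0,
\]
so the unit of $\CC^0_G$ is local. We obtain a diagram
\[
\CC\longleftarrow\CC^0\longrightarrow\CC^1\longleftarrow\CR^\gen
\]
under $\CN_\bullet$, and hence under $\Sp_\bullet$. For each of the four terms, the right adjoint to the functor from $\CN_G$ preserves the unit. So in each case the $H$-fixed points of $\Gamma(-)_G$ are identified with $\map_{\CN_G}([G/H_+],\one)$. Thus all three arrows induce equivalences on $\Gamma$. The compatibility holds because the diagram lies under $\CR_\bullet$ via $c$. The naturality holds because no choices were made.
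\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $A$ be semigenuine. The space $\GenRef(A)$ contains the point $(\Gamma_\gl(\Mod_A),\eta)$.

Let $\Theta$ be the self-map $B\mapsto\Gamma_\gl(\Mod_B)$ of the space of all global rings. The decategorification of $\Mod_B$ is $UB$, so Corollary~\ref{cor:ModB} and Theorem~\ref{thm:TFAE} give an equivalence $\eta\colon U\simeq U\Theta$. Hence $\Theta$ restricts to a self-map
\[
\theta\colon\GenRef(A)\to\GenRef(A),\qquad(B,u)\mapsto(\Theta B,\eta u).
\]
By Corollary~\ref{cor:ModB} the map $\Theta$ is an equivalence. Therefore so is the map $\theta$ on fibres.

We show that $\theta$ is also homotopic to a constant map. The functor $\End(\one)$ from 2-rings to $\CAlg$ has the fully faithful left adjoint $\Mod$ \cite[\S4.8.5]{HA}. So $u\colon A\simeq UB$ corresponds to a morphism $\psi\colon\Mod_A\to\Mod_B$ with $\one\simeq\psi_*\one$ at every level. Consider the composite
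\[
\varphi\colon\CN^{\Mod_A}_\bullet\to\CN^{\Mod_B}_\bullet\to(\Mod_B)^\gen_\bullet .
\]
The right adjoint of the first functor applies $\psi_*$ pointwise. The unit of the middle term is Thom-local, since $\Mod_B$ is semigenuine. Hence $\one\simeq\varphi_*\one$. Proposition~\ref{prop:rigid} now gives $\theta(B,u)\simeq(\Gamma_\gl(\Mod_A),\eta)$, naturally in $(B,u)$.

A space with a self-equivalence homotopic to a constant map is contractible.
\end{proof}

\part{Examples}

In this part we prove Theorem~\ref{thm:examples}, by checking that each ring listed there is semigenuine. We then show that the theorem of \cite{GLP} fails if axiom (1) or (3) is deleted.

\section{\texorpdfstring{$K$}{K}-theory, bordism and elliptic cohomology}

\begin{example}
Let $B$ be a global ring and $A=UB$. Suppose that a $G$-representation $V$ has a Thom class, that is, an equivalence of $B_G$-modules $\Sigma^{-d}B_G\simeq B_G\otimes S^{-V}$. Extension of scalars along $\alpha^*B_G\to B_K$ turns it into a Thom class for $\alpha^*V$. So $\HH_G(S^V)$ is a free $A(\B G)$-module of rank one, and $Q_\alpha$ sends a generator to a generator. Thus $V$ is a Thom representation for $\Mod_A$.

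Thom classes exist for all complex representations in periodic complex $K$-theory and in homotopical complex bordism. They exist for all representations in homotopical real bordism, and for the representations $W^{\oplus8}$ in periodic real $K$-theory. See \cite[Chapter 6]{Sch} and \cite{Ati}. These four naive global rings are therefore semigenuine, by Theorem~\ref{thm:criteria}(a).
\end{example}

\begin{example}
For an $\mathbb{E}_\infty$-ring $A_0$, the Borel theory $\B G\mapsto A_0^{BG}$ is right Kan extended from the trivial group. Trivial representations are always admissible, so it is semigenuine by Proposition~\ref{prop:Kan}. This completes the proof of Theorem~\ref{thm:examples}(a).
\end{example}

\begin{example}
An oriented spectral elliptic curve $\mathbf{E}$ defines a 2-ring $\B K\mapsto\mathrm{QCoh}(\mathbf{E}[\widehat K])$ on abelian groups. It is genuine for the class of tori \cite[\S14]{GLP}. By Proposition~\ref{prop:Kan}, its right Kan extension $\CR$ to all compact Lie groups is semigenuine. So $\CR^\gen$ categorifies equivariant elliptic cohomology and satisfies (1)--(3) for every compact Lie group. For a different categorification over a locally complex periodic base, see \cite{KP}.
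\end{example}

\section{Tempered cohomology and stable cohomotopy}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
Let $A$ be the tempered cohomology of an oriented $\mathbf{P}$-divisible group, on finite abelian groups. By the definition of a $\mathbf{P}$-divisible group, for $H\le Q$ we have
\[
A(\B H)\simeq A(\B Q)\otimes_{A(\B(Q/H))}A(\pt).
\]
Apply this also to $\beta^{-1}(H)\le K$, for a surjection $\beta\colon K\to Q$. It follows that $\beta^*i_*\one\simeq A(\B\beta^{-1}(H))$, so it suffices to check \eqref{eq:C} for $\beta=\id$.

Let $I\subset\pi_0A(\B K)$ be a finitely generated ideal whose vanishing locus is the union of the images of the $\operatorname{Spec}\pi_0A(\B H)$, for $H$ proper. Lurie's theorem \cite[Theorem 5.6.9]{Ell3}, applied to the unit local system, says that $A(\B K)\to\HH_K((E\CP_K)_+)$ is an $I$-completion. Its fibre $\HH_K(\tEP_K)$ is therefore $I$-local, while each $A(\B H)$ is $I$-nilpotent. This gives \eqref{eq:C}, so $A$ is semigenuine.

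Tempered cohomology of all finite groups is right Kan extended from the abelian ones, so Proposition~\ref{prop:Kan} applies to it.
\end{proof}

Now let $\CE$ consist of finite groups, and let $A(\B G)=(\SSS_G)^G$ be stable cohomotopy. Then $\pi_0A(\B G)$ is the Burnside ring $\mathbb{A}(G)$, with mark homomorphisms $\phi_H\colon\mathbb{A}(G)\to\Z$. The ideal $\bigcap_{H\neq G}\ker\phi_H$ consists of the elements restricting to zero on all proper subgroups. It is infinite cyclic. Let $x_G$ be its generator with $n_G:=\phi_G(x_G)>0$. We use two classical results.

\begin{itemize}
\item \emph{Dress \cite{Dre}.} The prime ideals $\mathfrak q(H,p)=\phi_H^{-1}(p\Z)$ and $\mathfrak q(H',p)$ agree if and only if $O^p(H)$ and $O^p(H')$ are conjugate. Here $O^p(H)$ is the smallest normal subgroup of $p$-power index.
\item \emph{The Segal conjecture for families \cite{AHJM}}, in the spectrum form of \cite{GrM}. The map $\SSS_G\to F((E\CP_G)_+,\SSS_G)$ is completion at $x_G$. Consequently $x_G$ acts invertibly on the fibre $F(\tEP_G,\SSS_G)$.
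\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(c)]
A prime $p$ divides $n_G$ if and only if $\mathfrak q(G,p)$ contains $\ker\phi_H$ for some proper $H$. This means that $\mathfrak q(G,p)=\mathfrak q(H,p)$. By Dress's theorem this happens if and only if $O^p(G)\neq G$, that is, if and only if $G$ surjects onto $C_p$. So for a surjection $\beta\colon K\to Q$, every prime dividing $n_Q$ divides $n_K$.

Put $J=\HH_K(\tEP_K)=F(\tEP_K,\SSS_K)^K$. An element $y\in\mathbb{A}(K)$ acts on $\tEP_K$, and hence on $J$, as the integer $\phi_K(y)$. By the Segal conjecture $n_K$ acts invertibly on $J$. Therefore so does $\beta^*x_Q$, which acts as $n_Q$. On the other hand $x_Q$ acts as zero on $A(\B H)$ for every proper $H\le Q$. Hence
\[
\map_{A(\B K)}(\beta^*i_*\one,J)\simeq\map_{A(\B Q)}(A(\B H),J)=0 .
\]
This is \eqref{eq:C}, so $A$ is semigenuine.
\end{proof}

This example lies outside the scope of Theorem~\ref{thm:criteria}(a), and hence of the theorem of \cite{GLP}.

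\begin{proposition}
Let $A$ be stable cohomotopy and let $V$ be a $C_2$-representation with nontrivial action. Then $V$ is not a Thom representation for $\Mod_A$. In particular $\Mod_A$ is not genuine if $C_2\in\CE$.
\end{proposition}

\begin{proof}
Put $G=C_2$, $R=A(\B G)$ and $M=\HH_G(S^V)$. The canonical map $\SSS_G\otimes_RM\to S^{-V}$ is an equivalence on $G$-fixed points. Its underlying map is $Q_\alpha$ for $\alpha\colon e\to G$. If $V$ were a Thom representation, it would therefore be an equivalence.

Consider the two ring maps $R\to\SSS$ given by restriction and by geometric fixed points. Extension of scalars along them would send $M$ to $S^{-\dim V}$ and $S^{-\dim V^G}$ respectively. The two composites $R\to\SSS\to\mathbb{F}_2$ agree, because $R$ is connective and $\phi_e\equiv\phi_G$ modulo $2$. Hence $\dim V=\dim V^G$, a contradiction.

For the last claim, in a genuine 2-ring every representation is a summand of a Thom representation, by (G1) and (G2).
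\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $\CE$ is the family of finite groups and $\CT=\Glo$. Diagrams on $\Glo^\op$ are extended to global spaces by limits.

\begin{proposition}
There is a naive global 2-ring satisfying \textup{(2)} and \textup{(3)} whose decategorification has no genuine refinement.
\end{proposition}

\begin{proof}
The non-faithful maps form a subfunctor of $\B G\mapsto\Map(\B C_4,\B G)$, consisting of a union of components. Evaluation at the base point maps this subfunctor to $BG=\Map(\pt,\B G)$. The pushout is a functor $Z$ on $\Glo$ with
\[
Z(G)\simeq BG\sqcup\Map^{\mathrm{faithful}}(\B C_4,\B G).
\]
Put $\CR_G=\Fun(Z(G),\Mod_\Q)$. For $H\le G$, the map $Z(H)\to Z(G)$ has finite discrete fibres: $G/H$ over the first summand, and $(G/H)^{j(C_4)}$ over an embedding $j$. This gives (2). It also shows that the stalks of $\HH_G(S^V)$ are the reduced rational cochains of the spheres $S^V$ and $(S^V)^{j(C_4)}$, which gives (3).

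The decategorification $A$ has $A(\pt)=A(\B C_2)=\Q$ and $A(\B C_4)=\Q^3$. The unit of a refinement would give ring maps $\mathbb{A}(G)\to\pi_0A(\B G)$, natural in all homomorphisms. Restriction to the trivial group shows that $[C_2/e]$ maps to $2$. By inflation, $[C_4/C_2]$ maps to the unit $2\in\Q^3$. But $[C_4/C_2]$ acts as transfer after restriction, so it annihilates the nonzero kernel of $\Q^3\to\Q$. This is a contradiction.
\end{proof}

\begin{proposition}
There is a naive global 2-ring satisfying \textup{(1)} and \textup{(2)} whose decategorification has no genuine refinement.
\end{proposition}

\begin{proof}
Let $\mathcal{D}_G$ be the symmetric monoidal category of compact objects in the stabilization of $\Spc_G$. Put $\CR_G=\mathrm{Ind}(\mathcal{D}_G^\op)$. Induction is left adjoint to restriction on $\mathcal{D}_\bullet$, so $i_*$ is the colimit preserving extension of the opposite of induction. Axioms (1) and (2) thus reduce to the double coset and projection formulas for induction in $\mathcal{D}_\bullet$. These hold already for $G$-spaces.

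The decategorification is constant with value $\SSS$. For a refinement $B$, the unit $\SSS_{C_2}\to B_{C_2}$ would be an underlying equivalence, and hence an equivalence on homotopy fixed points. The map $\mathbb{A}(C_2)\to\pi_0\SSS^{hC_2}$ would then factor through $\pi_0(B_{C_2})^{C_2}=\Z$. This is impossible: the source has rank two, and the map is injective, as one sees by mapping further to $K^0(BC_2)$.
\end{proof}

\begin{remark}\label{rem:Z}
A naive global ring can have a refinement without being semigenuine. The constant naive ring $\Z$ is refined by the Eilenberg--Mac Lane global ring of the constant global functor \cite[\S\S4.4, 5.4]{Sch}. For $\Mod_\Z$ we have $\HH_G(Y)=\widetilde C^*(Y/G;\Z)$, so the hypothesis of Theorem~\ref{thm:criteria}(c) holds. But $i_*\one=\Z$ and $\HH_{C_2}(\tEP_{C_2})\simeq\widetilde C^*(\Sigma BC_2;\Z)\neq0$, so \eqref{eq:C} fails.
\end{remark}

\end{document}
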